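\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage{fullpage}
\usepackage{epigraph}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\epsilon}
\newcommand{\dd}{\,\mathrm{d}}

\begin{document}

\title{For Honest Voters: The Exact Distortion \\ of Point Systems and Short Ballots}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
When voters and candidates lie in a common metric space, the distortion of a voting rule is the factor by which its winner can be further from the population than the best candidate. Distortion 3 is attainable from complete rankings, using rules designed for the purpose. Real elections more often add up points, or ask each voter for only a few names. We determine what these two kinds of simplicity cost with $n$ candidates, and how the first cost depends on whether the candidates are representative of the voters.

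We give a formula for the exact distortion of \emph{every} positional scoring rule. It shows that the best such rule has distortion $2\ln n+O(1)$; the previous bounds were $\Omega(\sqrt{\log n})$ and $O(n/\sqrt{\log n})$. We then determine, up to absolute constant factors, the expected distortion of every positional rule when candidates are drawn from the voters, or from a distribution within any given scale-invariant Earthmover distance of them. For positional rules, this answers two questions of Cheng, Dughmi and Kempe.

For ballots that list only $t$ candidates, we show that the optimal distortion over \emph{all} deterministic rules is exactly $2n/t-1$ whenever $t/n\le(3-\sqrt5)/2\approx0.382$. This matches a lower bound of Kempe and improves on the upper bound $6n/t+1$. The constant $(3-\sqrt5)/2$ cannot be increased.
\end{abstract}

\section{Introduction}

\epigraph{\it ``My scheme is only intended for honest men.''}{--- \textup{Jean-Charles de Borda}}

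Borda is said to have given this reply when told that his point system could be manipulated \cite{black}. It sets strategy aside, but does not say how well the system serves the honest. At least three features of an election bear on that:
(1) the number of points awarded for each position on the ballot,
(2) the way in which the candidates came to be running, and
(3) the number of positions that a voter fills in.
This paper studies all three.

\begin{quote}
If everyone votes honestly, how much does a society lose by voting in a simple way, and how much of the loss disappears when the candidates resemble the voters?
\end{quote}

We measure the loss in the metric model of Anshelevich et al.~\cite{abeps}. Voters and candidates are points in a metric space, and each voter prefers closer candidates. A rule sees the ballots but not the distances. Its \emph{distortion} \cite{pr} compares the winner's average distance from the voters with that of the best candidate. The best deterministic rules have distortion 3 \cite{ghs,kk}. Familiar rules can do much worse, as the following known example shows.

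\begin{example}\label{ex:borda}
One candidate stands at position $0$ on the line, and a party fields $n-1$ candidates at position $2$. Everyone ranks the party's candidates in the same order. Slightly more than a $1/n$ fraction of the voters are just to the right of position $1$, and all others are at $0$.

Under Borda's rule, the party leader trails the independent by one point on each ballot cast at $0$, and leads him by $n-1$ points on each other ballot. He therefore wins, although he is almost $2n-1$ times as far from the population.
\end{example}

One can blame the points in this example, since first place is barely worth more than second. Plurality has no such defect, but it fails equally badly when $n-1$ candidates stand at $0$ and split the vote. It has been unknown whether any choice of points does much better than these two.

One can also blame the slate, since nearly all candidates stand where there are no voters. Cheng, Dughmi and Kempe \cite{cdk17} proposed to study candidates who are drawn from the voter population, and proved that this helps in elections between two candidates. They asked how voting rules compare when more candidates are drawn. They also asked how distortion degrades as the candidate distribution moves away from the voter distribution, under a suitable scale-invariant notion of Earthmover distance.

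\subsection*{The Model}

There are $n\ge2$ candidates. A \emph{positional rule} is given by scores $s_1\ge\dots\ge s_n$ with $s_1>s_n$. A candidate receives $s_i$ points from each voter who ranks him in position $i$, and the highest total wins. A \emph{top-$t$ rule} is any deterministic rule that sees only the first $t$ entries of each ranking.

Candidates are either \emph{arbitrary}, or drawn i.i.d.\ from a distribution $\bm p$. We call $\bm p$ \emph{$\delta$-representative} if its Earthmover distance from the voter distribution $\bm q$ is at most $\delta$ times the social cost of the best location. The case $\delta=0$ is the model $\bm p=\bm q$ of \cite{cdk17}.

\subsection*{Our Results}

The behavior of a positional rule turns out to be governed by the $n-1$ ratios
\begin{equation}\label{eq:lambda}
\lambda_k=\frac{s_1-\frac1k(s_{n-k+1}+\dots+s_n)}{\frac1k(s_1+\dots+s_k)-s_{k+1}},
\qquad k=1,\dots,n-1.
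\end{equation}
The numerator is positive, and $\lambda_k=\infty$ if the denominator is zero. Our first result (Section~\ref{sec:arbitrary}) is that with arbitrary candidates, the distortion is exactly
\[
1+2\max_k\lambda_k .
\]
Write $H_k=1+\frac12+\dots+\frac1k$, with $H_0=0$. The formula shows that the \emph{logarithmic rule} $s_i=H_{n-1}-H_{i-1}$ has distortion $1+2H_{n-1}$, and that no positional rule is better by more than an additive $O(1/\log n)$. This closes the exponential gap left in \cite{se,abeps}. By a theorem of Young \cite{young}, the same value is optimal among all anonymous, neutral and consistent rules.

\smallskip

In Section~\ref{sec:representative}, we show that with $\delta$-representative candidates, the worst-case expected distortion of every positional rule is
\[
\Theta\Big(\max_k\ \min\Big\{\lambda_k,\ \frac{(1+\delta)\,n}{n-k}\Big\}\Big).
\]
The hidden constants do not depend on the scores, $n$, or $\delta$. One fixed rule attains the best possible order, $\Theta(\min\{1+\delta,\log n\})$, for all $\delta$ at once. For Borda's rule we obtain the explicit bound $4+\delta$. Table~\ref{tab:rules} gives further consequences.

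\begin{table}[h]
\centering
\renewcommand{\arraystretch}{1.45}
\begin{tabular}{l|l|l|l}
Rule & $\lambda_k$ & Arbitrary & $\delta$-representative\\ \hline
Plurality & $k$ & $2n-1$ & $\Theta(n)$\\
Borda & $\frac{2n-k-1}{k+1}$ & $2n-1$ & $\Theta(\min\{1+\delta,n\})$\\
$t$-approval, $1<t<n$ & $\infty$ if $k<t$, else $\frac{\min\{k,n-t\}}{t}$ & $\infty$ & $\Theta\big(\frac nt+\frac{(1+\delta)n}{n-t}\big)$\\
Harmonic, $s_i=1/i$ & $\frac{k-H_n+H_{n-k}}{H_{k+1}-1}$ & $(2+o(1))\frac{n}{\ln n}$ & $\Theta\big(\frac n{\log n}\big)$\\
Logarithmic & in $[H_n-1,\,H_{n-1}]$ & $1+2H_{n-1}$ & $\Theta(\log n)$
\end{tabular}
\caption{The distortion of some positional rules. The first three entries for arbitrary candidates were known \cite{abeps}.}
\label{tab:rules}
\end{table}

Finally, in Section~\ref{sec:short}, we turn to short ballots. We give a simple top-$t$ rule with distortion at most $\max\{2n/t-1,\ 2+\sqrt5\}$. By a lower bound of Kempe \cite{kempe}, the optimal distortion of top-$t$ rules is therefore exactly $2n/t-1$ for all $t\le\frac{3-\sqrt5}{2}\,n$. We show that this statement fails for every larger constant. We do not determine the exact optimum for longer ballots.

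\subsection*{Related Work}

See \cite{survey} for a survey of distortion. With complete rankings, the deterministic optimum is 3 \cite{ghs,kk}, and published bounds place the randomized optimum between $2.1126$ \cite{cr} and $2.1248$ \cite{cai}. For positional rules, Skowron and Elkind \cite{se} and Anshelevich et al.~\cite{abeps} proved a general lower bound of $\Omega(\sqrt{\log n})$. Their best upper bound was $O(n/\sqrt{\log n})$, for the harmonic rule, which they also showed to have distortion $\Omega(n/\log n)$.

In a sequel to \cite{cdk17}, Cheng et al.~\cite{cdk18} characterized the sequences of positional rules whose expected distortion is bounded when $\bm p=\bm q$. They also obtained $\Theta(n)$ for Plurality, Veto and $O(1)$-approval. Their criterion amounts to a bound on one ratio $\lambda_k$, with $k$ proportional to $n$. We find the order of growth for every rule and every $\delta$. Our lower bounds for positional rules use two-cluster instances of the kind found in \cite{se,cdk18}.

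For top-$t$ rules, Kempe \cite{kempe} proved the lower bound $2n/t-1$ and an upper bound of $79n/t$. Anagnostides et al.~\cite{afp} obtained $6n/t+1$. Sun and Zhu \cite{sz} recently closed the factor-two gap that remained for $t=2$. Our rule adapts the weighted uncovered set of Munagala and Wang \cite{mw}, which is also the source of the constant $2+\sqrt5$. The additional ingredient is a lower bound on the cost of voters who omit the optimal candidate.

Our upper bounds for positional rules draw on three existing ideas. Comparing the winner with the average candidate in a ball appears in \cite{cdk18}. The quantity $L_j$ below, and integration over balls around the optimum, come from the biased metrics of \cite{cr,crww}. Cai et al.~\cite{cai} analyze stable lotteries one voter at a time, with correction terms that cancel on average. What we add is a weighting of the balls, and a telescoping argument showing that it loses nothing for any score vector.

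\section{Preliminaries}\label{sec:prelim}

Voters and candidates occupy points of a finite metric space, and several may share a point. The distance between $i$ and $j$ is $d_{i,j}$. Voter $j$ has weight $q_j$, the weights sum to 1, and $q_P$ is the weight of a set $P$ of voters. We write $\E_j$ for the weighted average over voters. The \emph{social cost} of a candidate or point $i$ is $c_i=\E_j[d_{i,j}]$.

Each voter ranks the candidates by non-decreasing distance.\footnote{Our upper bounds hold however ties are broken, both in rankings and among winners. The examples for arbitrary candidates use ties in rankings only for brevity. To remove them, give everyone a separate point, add $\eta(1+i/n)$ to the distance between a voter and her $i$-th choice, and add $\eta$ to the distance between all other pairs of distinct points. The added amounts lie in $[\eta,2\eta]$, so the result is a metric. Then let $\eta\to0$.}
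The distortion of an election is $c_w/c_o$, where $w$ is the winner and $o$ is a candidate of minimum cost; we read $0/0$ as $1$. The distortion of a rule is the supremum over all elections with $n$ candidates. For the positional rule with scores $\bm s$, we denote it by $D(\bm s)$.

For random candidates, regard $\bm q$ as a distribution on points. Let $c^*$ be the minimum cost of any point, and assume $c^*>0$. The Earthmover distance $W(\bm p,\bm q)$ is the minimum of $\E[d_{i,j}]$ over couplings of $i\sim\bm p$ and $j\sim\bm q$. Thus $\bm p$ is $\delta$-representative if $W(\bm p,\bm q)\le\delta c^*$. We write $D_\delta(\bm s)$ for the supremum, over all such instances, of the expected distortion when the $n$ candidates are drawn i.i.d.\ from $\bm p$.

For a score vector $\bm s$, let $A_k=(s_1+\dots+s_k)/k$ and $\mu=s_1-A_n>0$. For $1\le k\le n-1$, let
\[
g_k=A_k-s_{k+1},\qquad \ell_k=s_1-\frac{s_{n-k+1}+\dots+s_n}{k}.
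\]
A group of $k$ candidates at the top of a ballot \emph{gains} $g_k$ points on average over the next candidate. At the bottom of a ballot, it \emph{loses} $\ell_k$ points on average to the first candidate. Then $\lambda_k=\ell_k/g_k$, and we set $\lambda=\max_k\lambda_k$. Note that $\lambda_1\ge1$.

\section{Positional Rules with Arbitrary Candidates}\label{sec:arbitrary}

We start by extending Example~\ref{ex:borda} to every score vector and every number of good candidates.

\begin{example}\label{ex:two}
Place $k$ candidates at $0$, and the others, including a candidate $w$, at $2$. A $1-\eps$ fraction of the voters are at $0$; they rank the $k$ candidates first and $w$ next. The remaining voters are at $1$; they rank $w$ first and the $k$ candidates last. In both groups, the $k$ cyclic shifts of a fixed order of the $k$ candidates are equally frequent.

The score of $w$ exceeds that of each candidate at $0$ by $\eps\ell_k-(1-\eps)g_k$. If $(1-\eps)/\eps<\lambda_k$, this is positive, so every winner is at $2$. The distortion is then $(2-\eps)/\eps=1+2(1-\eps)/\eps$, which can be made to approach $1+2\lambda_k$.
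\end{example}

No metric space and no arrangement of candidates is worse than these $n-1$ examples.

\begin{theorem}\label{thm:exact}
Every positional rule has distortion $D(\bm s)=1+2\lambda$.
\end{theorem}

In a general election, the candidates need not fall into a good and a bad group. We therefore compare the winner with the candidates in every ball around the optimum. A voter may rank none of these balls as a block at the top of her ballot, and we must control the errors that this causes. Section~\ref{sec:structure} collects the tools, Section~\ref{sec:upper} proves the theorem, and Section~\ref{sec:best} optimizes over the scores.

\subsection{The Structure of Scores and Ballots}\label{sec:structure}

\begin{lemma}\label{lem:scores}
\begin{enumerate}
\item $\ell_1\ge\dots\ge\ell_{n-1}\ge\mu$, and $\lambda_h\ge\frac hk\lambda_k$ for $1\le h\le k\le n-1$.
\item $A_h-A_k=\sum_{i=h}^{k-1}\frac{g_i}{i+1}$ for $1\le h\le k\le n$. In particular, $\mu=\sum_{i=1}^{n-1}\frac{g_i}{i+1}$.
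\item If $\lambda<\infty$, then $A_h-s_{k+1}\ge\frac{\ell_k}{\lambda}(1+H_k-H_h)$ for $1\le h\le k\le n-1$.
\item $\lambda\ge H_{\lfloor n/2\rfloor}\ge(1+H_{n-2})/2$.
\end{enumerate}
\end{lemma}

\begin{proof}
The average of the $k$ lowest scores is non-decreasing in $k$ and at most $A_n$. Also, $kg_k=\sum_{i\le k}(s_i-s_{k+1})$ is non-decreasing in $k$. These facts give Part~1. Part~2 follows from $(i+1)A_{i+1}=iA_i+s_{i+1}$. For Part~3, write $A_h-s_{k+1}=g_k+(A_h-A_k)$, apply Part~2, and use $g_i\ge\ell_i/\lambda\ge\ell_k/\lambda$ for $i\le k$.

For Part~4, let $m=\lfloor n/2\rfloor$ and assume $\lambda<\infty$. The $m$ lowest scores are at most $s_{m+1}$, so Part~3 with $h=1$ gives $\ell_m\ge s_1-s_{m+1}\ge\ell_mH_m/\lambda$. Hence $\lambda\ge H_m$. Finally, $n-2\le2m-1$, and a term-by-term comparison shows $H_{2m-1}-H_m\le H_m-1$.
\end{proof}

Now fix an election, a winner $w$, and a point $o$, which for the moment need not be a candidate. Write
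\[
x_i=d_{i,o}\ \text{ for candidates } i,\qquad y_j=d_{j,o}\ \text{ for voters } j,\qquad X=x_w .
\]
Let $L_j$ be the minimum of $x_i$ over $w$ and all candidates whom $j$ ranks after $w$. If $i$ attains this minimum, then $d_{j,w}\le d_{j,i}\le y_j+L_j$. Since also $X\le y_j+d_{j,w}$, we obtain
\begin{equation}\label{eq:L}
c_w\le c_o+\E_j[L_j]\qquad\text{and}\qquad 0\le X-L_j\le2y_j .
\end{equation}

For $r<X$, let $B(r)$ be the set of candidates with $x_i\le r$, and let $k(r)=|B(r)|$. Then $k(r)\le n-1$, and $k(r)=0$ for $r<0$. When $B(r)$ is non-empty, let $\Delta_j(r)$ be the average number of points that $j$ gives to the members of $B(r)$, minus the number she gives to $w$. Because $w$ has the highest total,
\begin{equation}\label{eq:winner}
\E_j[\Delta_j(r)]\le0 .
\end{equation}
Denote the number of points that $j$ gives to $w$ by $s_1-u_j$, so that $u_j\ge0$.

\begin{lemma}\label{lem:ballot}
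Let $r<X$, $k=k(r)\ge1$ and $h=k(r-2y_j)$.
\begin{enumerate}
\item $\Delta_j(r)\ge u_j-\ell_k$.
\item If $r<L_j$, then $j$ ranks all of $B(r)$ before $w$, and $\Delta_j(r)\ge\frac1k\sum_{i=1}^h(s_i-s_{k+1})$.
\end{enumerate}
\end{lemma}

\begin{proof}
At worst, $B(r)$ fills the last $k$ positions, where its average score is $s_1-\ell_k$. This proves Part~1.

If $r<L_j$, then all of $B(r)$ precedes $w$ by the definition of $L_j$. So $w$ gets at most $s_{k+1}$ points, and no member of $B(r)$ gets fewer than $w$. The $h$ members of $B(r-2y_j)$ are within distance $r-y_j$ of $j$. Hence so are her first $h$ choices, which therefore belong to $B(r)$. For $i\le h$, her $i$-th choice leads $w$ by at least $s_i-s_{k+1}$.
\end{proof}

The error in Part~2 depends on how many candidates enter the ball between the radii $r-2y_j$ and $r$. The next lemma sums such errors. Let $K_j\le n-1$ be the number of candidates with $x_i<L_j$.

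\begin{lemma}\label{lem:telescope}
If $\psi$ is non-decreasing on $\{0,\dots,n-1\}$ and $\psi(0)=0$, then
\[
\int_0^{L_j}\big(\psi(k(r))-\psi(k(r-2y_j))\big)\dd r\ \le\ 2y_j\,\psi(K_j).
\]
\end{lemma}

\begin{proof}
Since $\psi(k(r))=0$ for $r<0$, the left side equals $\int_{L_j-2y_j}^{L_j}\psi(k(r))\dd r$. For $r<L_j$, we have $k(r)\le K_j$.
\end{proof}

\subsection{Proof of the Upper Bound of $1+2\lambda$}\label{sec:upper}

We give the ball of radius $r$ the weight $\lambda/\ell_{k(r)}$, which is the same for all voters. With these weights, each ballot separately satisfies the inequality we need.

\begin{lemma}\label{lem:voter}
Suppose that $\lambda<\infty$ and that $o$ is a candidate. Then for every voter $j$,
\[
\int_0^X\frac{\lambda}{\ell_{k(r)}}\,\Delta_j(r)\dd r\ \ge\ L_j-2\lambda y_j .
\]
\end{lemma}

The term $2\lambda y_j$ has to pay for two things. On balls of radius at least $L_j$, the voter may favor $w$. On smaller balls, her opposition to $w$ may be too weak. The first problem is severe only if she gives $w$ many points, and the second only if she gives him few. The proof divides the budget accordingly.

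\begin{proof}
We drop the subscript $j$. Since $o$ is a candidate, $k(r)\ge1$ for $r\ge0$. If $L=0$, then $X\le2y$ and the integrand is at least $-\lambda$, so we are done. Assume that $L>0$, so that $K\ge1$, and set
\[
\theta=\min\{1,\ u/\ell_K\}.
\]

For $L\le r<X$, we have $k(r)\ge K$ and hence $\ell_{k(r)}\le\ell_K$. By Lemma~\ref{lem:ballot}(1), the integrand is at least $-\lambda(1-\theta)$. By \eqref{eq:L}, these radii contribute at least $-2\lambda y(1-\theta)$. It remains to show that
\begin{equation}\label{eq:shortfall}
\int_0^Lf(r)\dd r\le2\lambda y\,\theta,\qquad\text{where } f(r)=1-\frac{\lambda}{\ell_{k(r)}}\,\Delta(r).
\end{equation}
We prove one bound for each term in the definition of $\theta$. Throughout, $0\le r<L$, $k=k(r)\le K$ and $h=k(r-2y)\le k$.

\begin{enumerate}
\item \emph{The integral is at most $2\lambda y\cdot u/\ell_K$.}
Lemma~\ref{lem:ballot}(2) gives
\[
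g_k-\Delta(r)\le\frac1k\sum_{i=h+1}^k(s_i-s_{k+1})\le s_{h+1}-s_{k+1}.
\]
Using $1\le\lambda g_k/\ell_k$ and $\ell_k\ge\ell_K$, we get
\[
f(r)\le\frac{\lambda}{\ell_k}\big(g_k-\Delta(r)\big)\le\frac{\lambda}{\ell_K}(s_{h+1}-s_{k+1})=\psi(k)-\psi(h),
\]
where $\psi(i)=\lambda(s_1-s_{i+1})/\ell_K$. At least $K$ candidates precede $w$, so $u\ge s_1-s_{K+1}$ and $\psi(K)\le\lambda u/\ell_K$. Now apply Lemma~\ref{lem:telescope}.

\item \emph{The integral is at most $2\lambda y$.}
This time, let $\psi(0)=0$ and $\psi(i)=\min\{\lambda,(1+H_i)/2\}$ for $i\ge1$. By Lemma~\ref{lem:scores}(4), $\psi(i)=(1+H_i)/2$ for $1\le i\le n-2$. By Lemma~\ref{lem:telescope}, it suffices to show $f(r)\le\psi(k)-\psi(h)$.

If $k=n-1$, then $w$ is ranked last, so $\Delta(r)=g_k$ and $f(r)\le0$. If $h=0$, then $\Delta(r)\ge0$, so $f(r)\le1\le\psi(k)$.

Otherwise $1\le h\le k\le n-2$. Let $T=H_k-H_h$. Lemmas~\ref{lem:ballot}(2) and \ref{lem:scores}(3) give
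\[
\frac{\lambda}{\ell_k}\,\Delta(r)\ \ge\ \frac{\lambda}{\ell_k}\cdot\frac hk\,(A_h-s_{k+1})\ \ge\ \frac hk\,(1+T).
\]
The sum $T$ consists of $k-h$ reciprocals, so by convexity of $1/x$,
\[
T\ge\frac{2(k-h)}{k+h+1}\ge\frac{2(k-h)}{k+2h}.
\]
This rearranges to $1-\frac hk(1+T)\le T/2$. Thus $f(r)\le T/2=\psi(k)-\psi(h)$.
\end{enumerate}
The two bounds together are \eqref{eq:shortfall}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exact}]
Example~\ref{ex:two} gives the lower bound, including the case $\lambda=\infty$. For $\lambda<\infty$, let $o$ be an optimal candidate and average Lemma~\ref{lem:voter} over the voters. By \eqref{eq:winner}, the left side averages to at most $0$. Hence $\E_j[L_j]\le2\lambda c_o$, and \eqref{eq:L} gives $c_w\le(1+2\lambda)c_o$.
\end{proof}

\subsection{The Best Positional Rule}\label{sec:best}

Borda's rule has too small a gain $g_k$ when $k$ is small, and Plurality when $k$ is large. The logarithmic rule makes all gains equal.

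\begin{theorem}\label{thm:best}
The logarithmic rule has distortion exactly $1+2H_{n-1}$. Every positional rule has distortion at least $1+2H_n-4/H_n$.
\end{theorem}

\begin{proof}
For the logarithmic rule, the identity $\sum_{i=1}^kH_{i-1}=k(H_k-1)$ gives $g_k=1$ for all $k$. Hence $\lambda=\ell_1=H_{n-1}$.

For a general rule, we show $\lambda\ge H_n-2/H_n$. For $n\le3$, this follows from $\lambda\ge1$. So assume that $H_n\ge2$, and also that $\lambda\le H_n$. The average $A_n$ is a weighted mean of $A_{n-k}$ and the average $s_1-\ell_k$ of the $k$ lowest scores. The latter is at most $s_{n-k+1}$. Therefore
\[
\ell_k-\mu=A_n-(s_1-\ell_k)=\frac{n-k}{n}\big(A_{n-k}-(s_1-\ell_k)\big)\ge\frac{n-k}{n}\,g_{n-k}\ge\frac{n-k}{n}\cdot\frac\mu\lambda .
\]
By Lemma~\ref{lem:scores}(2),
\[
\lambda=\sum_{k=1}^{n-1}\frac{\lambda g_k}{(k+1)\mu}\ \ge\ \sum_{k=1}^{n-1}\frac{\ell_k}{(k+1)\mu}\ \ge\ \sum_{k=1}^{n-1}\frac1{k+1}\Big(1+\frac{n-k}{n\lambda}\Big)\ \ge\ H_n-1+\frac{H_n-2}{\lambda}.
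\]
Since $\lambda\le H_n$, the last expression is at least $H_n-2/H_n$.
\end{proof}

The lower bound has an axiomatic form. Consider rules that select a non-empty set of winners for every finite electorate of equally weighted voters, and evaluate a rule by its worst winner. A rule is \emph{anonymous} and \emph{neutral} if it is symmetric in the voters and in the candidates. It is \emph{consistent} if, whenever two disjoint electorates have a winner in common, the winners of their union are exactly the common winners.

\begin{corollary}\label{cor:young}
The optimal distortion of anonymous, neutral and consistent rules lies between $1+2H_n-4/H_n$ and $1+2H_{n-1}$.
\end{corollary}

\begin{proof}
Young \cite{young} proved that these are exactly the rules that maximize the total under some real score vector, and then break ties by finitely many further score vectors in turn. The logarithmic rule is one of them. If all the vectors are constant, then everyone wins and the distortion is infinite. Otherwise, every winner maximizes the total under the first non-constant vector.

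This vector need not be monotone, so let $\bm s$ be its non-increasing rearrangement. We adjust Example~\ref{ex:two}, with $\eps$ rational. The voters at $0$ give $w$ the most valuable of the positions $k+1,\dots,n$. It is worth at least $s_{k+1}$, while the first $k$ positions average at most $A_k$. The voters at $1$ are indifferent among all candidates. They give $w$ the most valuable position, and the candidates at $0$ the $k$ least valuable ones. The lead of $w$ is again at least $\eps\ell_k-(1-\eps)g_k$, so the distortion is at least $D(\bm s)$.
\end{proof}

\section{Positional Rules with Representative Candidates}\label{sec:representative}

Example~\ref{ex:two} needs $n-k$ distant candidates, but has only an $\eps$ fraction of distant voters. A $\delta$-representative distribution supplies about $(1+\delta)\eps n$ distant candidates at most. This limits how small $\eps$ can be, and suggests the quantity
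\[
\rho=\max_{1\le k\le n-1}\ \min\Big\{\lambda_k,\ \frac{\kappa n}{n-k}\Big\},\qquad\text{where }\kappa=1+\delta .
\]
Since $\lambda_1\ge1$, we have $1\le\rho<\infty$.

\begin{theorem}\label{thm:rep}
For every positional rule and every $\delta\ge0$, we have $\rho/20\le D_\delta(\bm s)\le3+5\rho$.
\end{theorem}

The last column of Table~\ref{tab:rules} follows by substitution. The logarithmic rule gains at most a constant factor from representative candidates, whereas Borda's rule gains a factor of order $n$. Adding their normalized scores combines their strengths.

\begin{corollary}\label{cor:blend}
Every positional rule has $D_\delta(\bm s)=\Omega(\min\{1+\delta,\log n\})$. The rule
\[
s_i=\frac{n-i}{n-1}+\frac{H_{n-1}-H_{i-1}}{H_{n-1}}
\]
has $D_\delta(\bm s)=O(\min\{1+\delta,\log n\})$ for all $\delta\ge0$.
\end{corollary}

\begin{proof}
Always $\rho\ge\min\{\lambda,\kappa\}$, and $\lambda\ge H_{\lfloor n/2\rfloor}$. The stated rule has $\ell_k\le2$ and $g_k=\frac{k+1}{2(n-1)}+\frac1{H_{n-1}}$. So $\lambda_k\le2H_{n-1}$ for all $k$, and $\lambda_k\le8$ for $k\ge n/2$. For $k<n/2$, we have $\kappa n/(n-k)\le2\kappa$. Hence $\rho\le\min\{2H_{n-1},8\kappa\}$.
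\end{proof}

For the upper bounds, we take $o$ to be a point of cost $c^*$. It does not depend on the sample, and no candidate has lower cost. By the triangle inequality and the definition of $W$,
\begin{equation}\label{eq:mover}
\E_{i\sim\bm p}[x_i]\le c_o+W(\bm p,\bm q)\le\kappa c_o .
\end{equation}
This is the only property of the sample that we use, so the upper bounds also hold for correlated candidates. We first treat Borda's rule, where no telescoping is needed and the constant is better.

\begin{proposition}\label{prop:borda}
Borda's rule $s_i=n-i$ has $D_\delta(\bm s)\le4+\delta$ for every $n$.
\end{proposition}

\begin{proof}
Fix the candidates, and let $0\le r<X$ with $k=k(r)\ge1$. If $r<L_j$, then the $k$ members of $B(r)$ occupy distinct positions before $w$, so $\Delta_j(r)\ge(k+1)/2$. Otherwise, $\Delta_j(r)\ge-\ell_k=(k+1)/2-n$. By \eqref{eq:winner}, the voters with $L_j\le r$ have weight at least $k(r)/(2n)$. This is also true if $k(r)=0$.

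Let $\bar x$ be the average of the $x_i$. Integrating over $0\le r<X$ gives $\E_j[X-L_j]\ge(X-\bar x)/2$. Equivalently, $\E_j[L_j]\le\E_j[X-L_j]+\bar x$. By \eqref{eq:L}, $c_w\le3c_o+\bar x$. Now take expectations and use \eqref{eq:mover}.
\end{proof}

\subsection{Proof of the Upper Bound in Theorem~\ref{thm:rep}}

We use only the balls that contain enough candidates for $\lambda_k$ to be small.

\begin{lemma}\label{lem:large}
Let $1\le k_0\le n$, and suppose that $\lambda_k\le\rho$ for all $k_0\le k\le n-1$. Fix any candidates and any point $o$, and let $r_0$ be the $k_0$-th smallest of the $x_i$. Then $c_w\le(3+4\rho)c_o+r_0$.
\end{lemma}

\begin{proof}
If $X\le r_0$, then $c_w\le c_o+r_0$. So assume $X>r_0$. For $r_0\le r<X$, we have $k_0\le k(r)\le n-1$, and hence $g_{k(r)}>0$.

Let $\psi(i)=0$ for $i<k_0$, and $\psi(i)=1+H_i-H_{k_0}$ otherwise. Lemma~\ref{lem:scores} gives
\[
\mu\ge\sum_{i=k_0}^{n-1}\frac{g_i}{i+1}\ge\frac\mu\rho\,(H_n-H_{k_0}),
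\]
so $\psi\le1+\rho$.

Fix a voter $j$ and $r_0\le r<X$, and write $k=k(r)$ and $h=k(r-2y_j)$. If $r\ge L_j$, then $\Delta_j(r)/g_k\ge-\lambda_k\ge-\rho$. Such radii form an interval of length at most $2y_j$. Suppose instead that $r<L_j$. The terms $s_i-s_{k+1}$ for $i\le k$ are non-increasing and have average $g_k$. So Lemma~\ref{lem:ballot}(2) gives
\[
\frac{\Delta_j(r)}{g_k}\ge\frac hk\ge1-\big(\psi(k)-\psi(h)\big).
\]
The last step uses $\psi(k)-\psi(h)\ge1$ if $h<k_0$, and $H_k-H_h\ge(k-h)/k$ otherwise. The integrand in Lemma~\ref{lem:telescope} is non-negative, so that lemma yields
\[
\int_{r_0}^X\frac{\Delta_j(r)}{g_{k(r)}}\dd r\ \ge\ (L_j-r_0)-2y_j(1+\rho)-2y_j\rho .
\]
Averaging and using \eqref{eq:winner}, we get $\E_j[L_j]\le r_0+(2+4\rho)c_o$. Now apply \eqref{eq:L}.
\end{proof}

Choose the smallest $k_0$ that satisfies the hypothesis of Lemma~\ref{lem:large}. If $k_0=1$, then $\lambda\le\rho$, and Theorem~\ref{thm:exact} gives the bound $1+2\rho$. Otherwise $\lambda_{k_0-1}>\rho$, so the definition of $\rho$ forces $\kappa n/(n-k_0+1)\le\rho$. At least $n-k_0+1$ candidates have $x_i\ge r_0$. By \eqref{eq:mover},
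\[
\E[r_0]\le\frac{\E[\sum_ix_i]}{n-k_0+1}\le\frac{\kappa n}{n-k_0+1}\,c_o\le\rho\,c_o .
\]
Hence $\E[c_w]\le(3+5\rho)c^*$. \qed

\subsection{Proof of the Lower Bound in Theorem~\ref{thm:rep}}

Since distortion is at least 1, we may assume $\rho\ge20$. We build a near cluster whose candidates split their support evenly, and a far cluster whose candidates are ranked in a common order.

\paragraph{Parameters.}
Choose $k$ with $\lambda_k\ge\rho$ and $\kappa n/(n-k)\ge\rho$. Set
\[
m=\max\{n-k,\ \lceil4n/\rho\rceil\},\qquad\gamma=m/n,\qquad\eps=\max\{4/\rho,\ \gamma/\kappa\}.
\]
Then $\eps\le\gamma\le\kappa\eps$. Because $\frac1{\kappa n}\le\frac{n-k}{\kappa n}\le\frac1\rho$, we also have $\eps\le5/\rho\le1/4$.

Let $k'=n-m$. We claim that $k/2\le k'\le k$. This is clear if $m=n-k$. Otherwise $m=\lceil4n/\rho\rceil\ge2$, so $m\le8n/\rho\le n/2$, and the claim follows.

\paragraph{The instance.}
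Fix $0<\eta\le1/4$ and an integer $M\ge3$. There are $M$ near points, and $M$ far points numbered $1,\dots,M$. The distances between distinct points are as follows, with all random choices independent.
\begin{itemize}
\item Two near points are at a uniformly random distance in $[\eta,2\eta]$.
\item Far points $v$ and $v'$ are at distance $(v+v')\eta/M$.
\item A near point $i$ and a far point $v$ are at distance $1+(v+\xi_{i,v})\eta/M$, where $\xi_{i,v}$ is uniform in $[0,\frac12]$.
\end{itemize}
This is always a metric. The triangle inequality is clear within each cluster. In a mixed triangle, the side within a cluster is the shortest, and the other two sides differ by at most its length.

The distributions $\bm q$ and $\bm p$ are uniform within each cluster, and give the far cluster mass $\eps$ and $\gamma$, respectively. A near point has cost at least $\eps+(1-\eps)(1-1/M)\eta\ge\eps(1+2\eta)$, and at most $\eps+2\eta$. A far point has cost at least $1-\eps\ge\eps(1+2\eta)$. Hence
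\[
W(\bm p,\bm q)\le(\gamma-\eps)(1+2\eta)\le\delta\eps(1+2\eta)\le\delta c^*,
\]
so $\bm p$ is $\delta$-representative.

\paragraph{The election.}
The number $N$ of near candidates is binomial with integer mean $k'$. Such a distribution has median $k'$ \cite{kb}, and its probabilities are non-decreasing on $\{0,\dots,k'\}$. At least half of these values are at least $k'/2$. So with probability at least $1/4$, we have $k'/2\le N\le k'$. Condition on such a value. Then $1\le N\le k$, and by Lemma~\ref{lem:scores}(1),
\[
\lambda_N\ge\lambda_k/4\ge\rho/4\ge1/\eps .
\]

Let $M\to\infty$. With probability tending to 1, the candidates occupy distinct points, and we condition on these points. The voters at these points have vanishing weight. Every other voter ranks the candidates of her own cluster first. She orders the far candidates by their numbers, and the near candidates uniformly at random, independently of the other such voters.

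By the law of large numbers, the total of each near candidate converges in probability to $(1-\eps)A_N+\eps(s_1-\ell_N)$. The total of the lowest-numbered far candidate converges to $(1-\eps)s_{N+1}+\eps s_1$. The difference $\eps\ell_N-(1-\eps)g_N$ is positive. So with probability tending to 1, a far candidate wins, and the distortion is at least $(1-\eps)/(\eps+2\eta)$.

Some outcome of the random distances gives at least the average expected distortion. Letting $M\to\infty$ and then $\eta\to0$, we conclude that
\[
D_\delta(\bm s)\ \ge\ \frac34+\frac14\cdot\frac{1-\eps}{\eps}\ \ge\ \frac1{4\eps}\ \ge\ \frac\rho{20}.
\]
This completes the proof of Theorem~\ref{thm:rep}. \qed

\section{Short Ballots}\label{sec:short}

We return to arbitrary candidates, and now restrict the ballots but allow any deterministic count. Each voter \emph{lists} her $t$ closest candidates in order, where $1\le t\le n-1$, and \emph{omits} the rest. We first recall Kempe's lower bound \cite{kempe}, with a short proof.

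\begin{example}\label{ex:short}
There are $n$ voters of equal weight, and voter $j$ lists the candidates $j,\dots,j+t-1$ modulo $n$. The winner $w$, whoever he is, is listed by a fraction $\beta=t/n$ of the voters. Place $w$ at $2$, the voters who list him at $1$, and all other voters and candidates at $0$. These positions are consistent with the ballots, and the distortion is $(2-\beta)/\beta=2n/t-1$.
\end{example}

Let $\tau^*=(3-\sqrt5)/2$ and $\tau=\min\{t/n,\tau^*\}$. The number $\tau^*$ is the smaller root of $x=(1-x)^2$, so
\begin{equation}\label{eq:tau}
\tau\le(1-\tau)^2 .
\end{equation}
Write $i\succ_ji'$ if voter $j$ lists $i$, and either omits $i'$ or lists him later. This relation is transitive and irreflexive. Say that $i$ \emph{challenges} $i'$ if the voters with $i\succ_ji'$ have weight at least $\tau$. The \emph{challenge rule} elects a candidate who challenges the largest number of others. Among these, it picks one who is listed by the largest weight of voters.

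\begin{theorem}\label{thm:short}
The challenge rule has distortion at most $2/\tau-1=\max\{2n/t-1,\ 2+\sqrt5\}$. In particular, for $t\le\tau^*n$, the optimal distortion of top-$t$ rules is exactly $2n/t-1$.
\end{theorem}

A voter who omits two candidates says nothing about which of them she prefers. However, if she omits the optimal candidate, then she cannot be very close to him unless $t$ other candidates are too. And if that many candidates are close to him, every voter who lists the winner omits one of these $t+1$. We combine this observation with the following variant of the counting argument in \cite{mw}.

\begin{lemma}\label{lem:challenge}
Let $w$ be the winner and $o\ne w$ any candidate. There are a candidate $a$ and sets of voters $P,Q$ with $q_P\ge\tau$ and $q_Q\ge1-\tau$ such that:
\begin{enumerate}
\item Every $j\in P$ lists $w$, and has $w\succ_ja$ unless $a=w$.
\item No $j\in Q$ has $o\succ_ja$.
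\end{enumerate}
\end{lemma}

\begin{proof}
First, $w$ is listed by weight at least $\tau$. This is clear if he challenges someone. If he does not, then nobody does. In that case he is a most frequently listed candidate, and the average candidate is listed by weight $t/n$.

If $o$ does not challenge $w$, let $a=w$, and let $P$ be the voters who list $w$. Suppose instead that $o$ challenges $w$. The winner does not challenge himself, yet challenges at least as many candidates as $o$. So he challenges some $a$ whom $o$ does not challenge; possibly $a=o$. Let $P$ be the voters with $w\succ_ja$.

In both cases $o$ does not challenge $a$, so we can take for $Q$ all voters who do not have $o\succ_ja$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:short}]
Let $o$ be an optimal candidate, and assume $o\ne w$. Define $x_i$, $y_j$ and $X$ as in Section~\ref{sec:structure}, and take $a,P,Q$ from Lemma~\ref{lem:challenge}. Let $z$ be the $(t+1)$-st smallest of the $n$ numbers $x_i$, and let
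\[
r=\min\{X,\ x_a,\ z\}.
\]
We make three observations.

\begin{enumerate}
\item \emph{If $j\in P$, then $d_{j,w}\le y_j+r$, and hence $X-r\le2y_j$.}
The triangle inequality gives $d_{j,w}\le y_j+X$, and also $d_{j,w}\le d_{j,a}\le y_j+x_a$. Moreover, $j$ omits some candidate $i$ with $x_i\le z$. Since she lists $w$, we get $d_{j,w}\le d_{j,i}\le y_j+z$.

\item \emph{If $j\in Q$, then $r\le2y_j$.}
If $j$ omits $o$, then the $t$ candidates she lists are within $y_j$ of her, and so within $2y_j$ of $o$. Counting $o$ himself, we obtain $z\le2y_j$. If she lists $o$, then $a=o$ or she lists $a$ earlier, so $x_a\le2y_j$.

\item \emph{If $j\in P\cap Q$, then $X\le2y_j$.}
We cannot have $o\succ_jw$, because this would imply $o\succ_ja$. Since $j$ lists $w$, it follows that $d_{j,w}\le y_j$.
\end{enumerate}

Together they show that $2y_j\ge(X-r)\,\mathbf 1[j\in P]+r\,\mathbf 1[j\in Q]$ for every voter. Averaging,
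\[
2c_o\ge\tau(X-r)+(1-\tau)r .
\]
Next, $d_{j,w}-y_j$ is at most $r$ for $j\in P$, and at most $X$ for all other voters. Using \eqref{eq:tau},
\[
c_w-c_o\ \le\ (1-\tau)(X-r)+r\ \le\ \frac{1-\tau}{\tau}\big(\tau(X-r)+(1-\tau)r\big)\ \le\ \frac{1-\tau}{\tau}\cdot2c_o .
\]
Thus $c_w\le(2/\tau-1)c_o$. For $t\le\tau^*n$, this matches Example~\ref{ex:short}.
\end{proof}

Our last example shows that the threshold $\tau^*$ belongs to the problem, and not just to our analysis.

\begin{example}\label{ex:sharp}
Let $\alpha=\sqrt{(n-1)/t}$ and $\beta=1/(1+\alpha)$. Suppose that $2\le\alpha^2\le1/\tau^*$; the upper bound is equivalent to $\beta\alpha^2\le1$. There are a candidate $o$, a set $U$ of $t$ candidates, and a set $V$ of $n-t-1\ge t$ candidates. The voters form three groups.
\begin{itemize}
\item Weight $\beta$ lists $o$, followed by $t-1$ members of $U$.
\item Weight $1-\beta\alpha^2$ lists $U$.
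\item Weight $\beta(\alpha^2-1)$ is spread evenly over the cyclic intervals of length $t$ in $V$.
\end{itemize}
Candidate $o$ and each member of $V$ are listed by weight exactly $\beta$. If one of them wins, the placement in Example~\ref{ex:short} gives distortion $2/\beta-1=1+2\alpha$.

If the winner is in $U$, place $o$, $U$ and $V$ at $0$, $2$ and $-2$, and the three groups at $0$, $1$ and $-1$. Then $c_o=1-\beta=\beta\alpha$ and $c_w=c_o+2\beta\alpha^2$. So the distortion is again at least $1+2\alpha$.

As $n\to\infty$ with $t/n\to\sigma\in(\tau^*,\frac12)$, this lower bound tends to $1+2/\sqrt\sigma$, which is strictly greater than $2/\sigma-1$.
\end{example}

\section{Discussion and Open Questions}\label{sec:conclusion}

The linear distortion of Plurality and of Borda's rule comes from their particular scores. The unavoidable cost of adding up points is $2\ln n+O(1)$, and it drops to a constant when the candidates are nearly representative. Corollary~\ref{cor:blend} shows that a designer need not know how representative they will be. The cost of short ballots is exactly the one visible in the simplest symmetric example, until voters list about $38\%$ of the candidates.

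The most immediate open question concerns longer ballots. For $t>\tau^*n$, the optimum lies between $3$ and $2+\sqrt5$, and Example~\ref{ex:sharp} shows that it is not simply $\max\{3,\ 2n/t-1\}$. An exact answer would have to connect the challenge rule to the rules of \cite{ghs,kk}, which attain distortion 3 at $t=n-1$.

With representative candidates, our bounds are tight only up to constant factors. The upper bounds use nothing about the sample beyond the first-moment inequality \eqref{eq:mover}. When $\bm p=\bm q$, every distant candidate location also holds distant voters, and exploiting this may give exact constants. What is the exact value for Borda's rule as $n\to\infty$? Which positional rule is best?

Finally, many elections proceed in rounds, eliminating candidates and then scoring the remaining ones again. Such rules escape Corollary~\ref{cor:young}, because they are generally not consistent. It would be interesting to know whether their distortion can also be read off from the score vectors, for arbitrary or for representative candidates.

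\end{document}
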